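\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Crossed homomorphisms and eta invariants]
{Crossed homomorphisms and the eta invariant sliceness obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Knot concordance, eta invariant, metabelian representation}

\begin{abstract}
We give a short proof of Friedl's theorem that certain metabelian eta
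invariants of a slice knot are zero. It rests on one elementary lemma about
crossed homomorphisms of a group with infinite cyclic abelianization. Apart
from textbook topology, the only result it quotes is the
Atiyah--Patodi--Singer signature formula. The same proof covers tensor
products of the representations, provided that the product of their
parameters is transcendental. An example shows that this proviso cannot be
dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A short history of the obstruction}
A knot $K\subset S^3$ is \emph{slice} if it is the boundary of a smooth disk
$D\subset D^4$. Casson and Gordon \cite{CG86} discovered that the Seifert
pairing does not detect sliceness. Their obstructions are attached to
characters of prime power order on the homology of a cyclic branched cover of
$K$. Levine \cite{Lev94} brought the eta invariant of Atiyah, Patodi and
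Singer \cite{APS75} into link concordance, and Letsche \cite{Let00} applied
it to metabelian representations of $\pi_1(M_K)$, where $M_K$ is the
zero--surgery on $K$.

Building on this, Friedl \cite[thm.\ 4.5]{F04} proved the following. If $K$
is slice and $k$ is a prime power, then the linking pairing of the $k$--fold
branched cover has a metabolizer $P_k$ such that
$\eta(M_K,\alpha_{(z,\chi)})=0$ for every transcendental $z\in S^1$ and every
character $\chi$ of prime power order which is trivial on $P_k$. Here
$\alpha_{(z,\chi)}$ is an explicit $k$--dimensional representation
(cf.\ section \ref{secreps}). He also showed that for algebraically slice
knots this obstruction is equivalent to that of Casson and Gordon.

The hard part is to control the twisted homology of the exterior of $D$.
Friedl quotes this part from Letsche. The usual reference today is the
injectivity theorem of Friedl and Powell \cite{FP12}.

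\subsection{Summary of results}
We prove Friedl's theorem in full as theorem \ref{main}. The idea is to work
in degree one only. By duality (lemma \ref{duality}) it is enough to show
that every twisted crossed homomorphism on the group of the disk exterior is
zero if it vanishes on a meridian. In lemma \ref{key} we see that a non--zero
one would have a leading term, and that this leading term would be an
ordinary homomorphism which kills the meridian. That is impossible, since the
meridian generates first homology. The duality lemma serves a second time in
proposition \ref{metabolizer}, where we construct the metabolizer.

In theorem \ref{tensor} we obtain the tensor product version
\cite[thm.\ 4.7]{F04}, under a transcendence condition which its original
proof uses but its statement omits. Section \ref{secearlier} compares our
argument with earlier ones and records the ideas we have borrowed. In section
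\ref{secexample}, which is not needed for the proofs, we show that the tensor
product version is false without the condition.

\section{Slice disks and linking pairings}

Manifolds are smooth, compact and oriented. Coefficients are integral unless
specified, and $e(X)$ is the Euler characteristic of $X$.

\subsection{Slice disks and their cyclic covers}
Let $D$ be a slice disk for $K$, let $N_D$ be its exterior, and let $\mu$ be
a meridian of $K$. Then $\partial N_D=M_K$, and by the Mayer--Vietoris
sequence $N_D$ has the homology of the circle $\mu$.

Let $Y$ be $N_D$, $M_K$ or the exterior of $K$, and let $\pi=\pi_1(Y)$. We
write $\eps\colon\pi\to\Z$ for the abelianization, with $\eps(\mu)=1$. The
Alexander module $H_1(Y,\Lambda)=\pi'/\pi''$ is a module over
$\Lambda=\Z[t^{\pm1}]$, where $th=\mu^{-1}h\mu$. Writing $(n,h)$ for $\mu^nh$
gives
\[ \pi/\pi''=\Z\ltimes H_1(Y,\Lambda),\qquad
   (n,h)(m,h')=(n+m,t^mh+h'). \]
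This group is the same for $M_K$ and for the knot exterior, because the
longitude lies in the second commutator subgroup.

Let $W_k$ be the $k$--fold cyclic cover of $D^4$ branched along $D$. Its
boundary $L_k$ is the $k$--fold cyclic cover of $S^3$ branched along $K$. The
unbranched $k$--fold cover of $Y$ has fundamental group
$\langle\mu^k\rangle\ltimes\pi'$, with abelianization
$\Z\oplus H_1(Y,\Lambda)/(t^k-1)$. Filling in the branch set kills $\mu^k$,
so that
\begin{equation}\label{covers}
 H_1(L_k)=H_1(M_K,\Lambda)/(t^k-1),\qquad
 H_1(W_k)=H_1(N_D,\Lambda)/(t^k-1),
\end{equation}
compatibly with the inclusions. If $H_1(L_k)$ is finite, it is therefore also
the torsion subgroup of the first homology of the $k$--fold cover of $M_K$,
which is written $TH_1(M_k)$ in \cite{F04}.

\subsection{A duality lemma}
For $\beta\colon\pi_1(X)\to U(k)$ we write $H^*(X;\beta)$ for cohomology with
coefficients in $\C^k$ twisted by $\beta$.

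\begin{lemma}\label{duality}
Let $X$ be a connected $4$--manifold and $\beta\colon\pi_1(X)\to U(k)$ a
representation. Suppose that $H^0(X;\beta)\to H^0(\partial X;\beta)$ is an
isomorphism and that $H^1(X;\beta)=0$. Then $H^3(X;\beta)=H^4(X;\beta)=0$ and
\[ \dim H^2(X;\beta)=k\,e(X)-\dim H^0(X;\beta). \]
\end{lemma}

\begin{proof}
The exact sequence of the pair gives $H^i(X,\partial X;\beta)=0$ for $i=0,1$.
Since $\beta$ is unitary, Poincar\'e duality gives $H^{4-i}(X;\beta)=0$ for
$i=0,1$. The formula holds because the twisted Euler characteristic is
$k\,e(X)$.
\end{proof}

\subsection{The metabolizer}
When $H_1(L_k)$ is finite, the Bockstein map and Poincar\'e duality give
isomorphisms
\[ \Hom(H_1(L_k),\Q/\Z)\cong H^2(L_k)\cong H_1(L_k). \]
Up to sign, the inverse of the composition is the adjoint of the linking
pairing. A \emph{metabolizer} is a $\Lambda$--submodule $P\subset H_1(L_k)$
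with $P=P^\perp$ for this pairing. The next statement goes back to Casson and
Gordon \cite{CG86}.

\begin{proposition}\label{metabolizer}
If $k$ is a power of a prime $q$, then $H_1(L_k)$ is finite and
\[ P_k:=\Ker\{H_1(L_k)\to H_1(W_k)\} \]
is a metabolizer.
\end{proposition}

\begin{proof}
Since $W_1=D^4$, equation \eqref{covers} shows that $t-1$ acts surjectively
on $H_1(N_D,\Lambda)$, and hence on its quotient $H_1(W_k)/q$. On this
quotient $(t-1)^k=t^k-1=0$. So the quotient is zero, and the finitely
generated group $H_1(W_k)$ is finite. As $L_k$ is connected and
$e(W_k)=k\,e(N_D)+1=1$, lemma \ref{duality} with trivial coefficients shows
that $W_k$ is a rational homology ball. Then $H_2(W_k,L_k)\cong H^2(W_k)$ is
finite, and so is $H_1(L_k)$ by the sequence of the pair.

Bockstein maps and duality now give a diagram, commutative up to sign,
\[ \begin{array}{ccccc}
\Hom(H_1(W_k),\Q/\Z)&\cong&H^2(W_k)&\cong&H_2(W_k,L_k)\\
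\downarrow&&\downarrow&&\downarrow\\
\Hom(H_1(L_k),\Q/\Z)&\cong&H^2(L_k)&\cong&H_1(L_k).
\end{array} \]
The image on the right is $P_k$. Since $\Q/\Z$ is divisible, the image on the
left consists of the characters which vanish on $P_k$, and the bottom row
carries these onto $P_k^\perp$. Hence $P_k=P_k^\perp$. By \eqref{covers},
$P_k$ is a $\Lambda$--submodule.
\end{proof}

\section{Eta invariants and crossed homomorphisms}

\subsection{Eta invariants}
The reduced eta invariant $\eta(M,\alpha)$ of a closed $3$--manifold $M$ with
a unitary representation $\alpha$ is a real number. It depends only on the
conjugacy class of $\alpha$ and is additive over components.

\begin{theorem}[{\cite[thm.\ 2.4]{APS75}}]\label{aps}
Let $X$ be a connected $4$--manifold and $\beta\colon\pi_1(X)\to U(k)$ a
representation. Then, with the sign convention of \cite{F04},
\[ \eta(\partial X,\beta)=\sign_\beta(X)-k\sign(X). \]
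Here $\sign_\beta(X)$ is the signature of the intersection form on the image
of $H^2(X,\partial X;\beta)$ in $H^2(X;\beta)$.
\end{theorem}

\subsection{Crossed homomorphisms}
A crossed homomorphism for a representation $\beta$ of a group $\pi$ is a map
$f$ with $f(gh)=f(g)+\beta(g)f(h)$. The group $H^1(\pi;\beta)$ consists of
these maps modulo the principal ones $g\mapsto(\beta(g)-1)v$. For a connected
manifold $X$ one has $H^1(X;\beta)=H^1(\pi_1(X);\beta)$.

Let $p$ be a prime and $\zeta$ a root of unity of order $p^a$, $a\geq1$. The
minimal polynomial of $\zeta$ takes the value $p$ at $1$. Hence $1-\zeta$ has
norm $p$, and $\Z[\zeta]/(1-\zeta)=\F_p$.

\begin{lemma}\label{key}
Let $\pi$ be a finitely generated group with abelianization
$\eps\colon\pi\to\Z$, and let $\eps(\mu)=1$. Let
$\rho\colon\pi\to\GL(k,\Z[\zeta])$ be a representation with
\begin{equation}\label{cong}
 \rho(g)\equiv1 \pmod{1-\zeta}\qquad\text{for all }g\in\pi'.
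\end{equation}
Let $z\in\C$ be transcendental, and let $\pi$ act on $\C^k$ by
$\beta(g)=z^{\eps(g)}\rho(g)$. Then $\beta(\mu)-1$ is invertible and
$H^1(\pi;\beta)=0$.
\end{lemma}

\begin{proof}
The eigenvalues of $\rho(\mu)$ are algebraic, so $\beta(\mu)-1$ is
invertible. Every class is therefore represented by a crossed homomorphism
$f$ with $f(\mu)=0$. Suppose that $f\neq0$.

We first rescale $f$. The entries of $\beta$ lie in the Laurent polynomial
ring $R=\Z[\zeta][z^{\pm1}]$. Let $F\subset\C$ be its field of fractions.
Applying a suitable $F$--linear map $\C\to F$ to all coordinates, we may
assume that $f$ is non--zero with values in $F^k$. Clear denominators on a
finite generating set of $\pi$, and then divide by $1-\zeta$ as often as
possible. Now $f$ has values in $R^k$, and its reduction modulo $1-\zeta$,
\[ \bar f\colon\pi\to V:=\F_p[z^{\pm1}]^k, \]
is non--zero.

By \eqref{cong}, an element $g$ acts on $V$ as $T^{\eps(g)}$, where $T=zU$
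with $U\in\GL(k,\F_p)$. Put $V_n=(T-1)^nV$, so that $\pi$ acts trivially on
$V_n/V_{n+1}$. If $\bar f$ has values in $V_n$, then modulo $V_{n+1}$ it is a
homomorphism to an abelian group. This homomorphism kills $\mu$, so it is
zero. By induction $\bar f$ has values in every $V_n$.

On the other hand, applying $zU-1$ to a non--zero element of $V$ raises its
highest degree in $z$ by one and preserves its lowest degree. For a non--zero
element of $V_n$ the two degrees thus differ by at least $n$. So
$\bigcap V_n=0$ and $\bar f=0$, a contradiction.
\end{proof}

\begin{theorem}\label{vanishing}
Let $D$ be a slice disk for $K$, let
$\rho\colon\pi_1(N_D)\to\GL(k,\Z[\zeta])$ be a unitary representation
satisfying \eqref{cong}, and let $z\in S^1$ be transcendental. Then
$\eta(M_K,z^\eps\rho)=0$.
\end{theorem}

\begin{proof}
Put $\beta=z^\eps\rho$. By lemma \ref{key} we have $H^1(N_D;\beta)=0$, and
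$\mu$ fixes no non--zero vector, so $H^0(N_D;\beta)=H^0(M_K;\beta)=0$. Since
$e(N_D)=0$, lemma \ref{duality} gives $H^2(N_D;\beta)=0$. Also $H^2(N_D)=0$.
Both signatures in theorem \ref{aps} are therefore zero.
\end{proof}

\section{Metabelian representations and the sliceness obstruction theorem}

\subsection{The representations}\label{secreps}
Let $H$ be a $\Lambda$--module and $\chi\colon H/(t^k-1)\to S^1$ a character.
Let $C_k$ be the permutation matrix with $C_ke_j=e_{j+1}$, indices modulo
$k$. For $z\in S^1$ the formulas
\begin{align*}
 \rho_\chi(n,h)&=C_k^{\,n}\,
   \diag\bigl(\chi(h),\chi(th),\dots,\chi(t^{k-1}h)\bigr),\\
 \alpha_{(z,\chi)}(n,h)&=z^n\rho_\chi(n,h)
\end{align*}
define unitary representations of $\Z\ltimes H$. By \eqref{covers}, a
character of $H_1(L_k)$ thus gives representations of $\pi_1(M_K)$, and a
character of $H_1(W_k)$ gives representations of $\pi_1(N_D)$.

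\begin{definition}
Let $\mathcal P_k(K)$ be the set of representations of $\pi_1(M_K)$ conjugate
to some $\alpha_{(z,\chi)}$, where $z\in S^1$ is transcendental and
$\chi\colon H_1(L_k)\to S^1$ has prime power order.
\end{definition}

The members of Friedl's set $P_k^{irr,met}(\pi_1(M_K))$ are by definition of
this form (cf.\ \cite[section 4.2]{F04}). Irreducibility will play no role.

\subsection{The obstruction theorem}

\begin{theorem}[{\cite[thm.\ 4.5]{F04}}]\label{main}
For every slice knot $K$ and every prime power $k$, the linking pairing has a
metabolizer $P_k\subset H_1(L_k)$ such that $\eta(M_K,\alpha)=0$ for all
$\alpha\in\mathcal P_k(K)$ which are trivial on $0\times P_k$.
\end{theorem}

\begin{proof}
Choose a slice disk $D$ and take $P_k$ from proposition \ref{metabolizer}. We
may assume that $\alpha=\alpha_{(z,\chi)}$, where the order of $\chi$ is a
power of a prime $p$. The first diagonal entry of $\alpha$ shows that $\chi$
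is trivial on $P_k$. So $\chi$ is a character of the image of $H_1(L_k)$ in
$H_1(W_k)$.

The group of all $p$--power roots of unity is divisible, so $\chi$ extends to
a homomorphism $\psi$ from $H_1(W_k)$ to this group. As $H_1(W_k)$ is finitely
generated, the values of $\psi$ are powers of a single $\zeta$ of order
$p^a$, $a\geq1$. Every power of $\zeta$ is congruent to $1$ modulo $1-\zeta$.
Hence $\rho_\psi$ satisfies \eqref{cong}. Since $z^\eps\rho_\psi$ restricts
to $\alpha$, theorem \ref{vanishing} gives $\eta(M_K,\alpha)=0$.
\end{proof}

\begin{theorem}[{cf.\ \cite[thm.\ 4.7]{F04}}]\label{tensor}
For every slice knot $K$ and all prime powers $k_1,\dots,k_r$ there are
metabolizers $P_{k_i}\subset H_1(L_{k_i})$ with the following property. Let
$p$ be a prime, let $\chi_i$ be a character of $H_1(L_{k_i})/P_{k_i}$ of
$p$--power order, and let $z_1,\dots,z_r\in S^1$ have transcendental product.
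Then
\[ \eta(M_K,\alpha_{(z_1,\chi_1)}\otimes\dots\otimes
   \alpha_{(z_r,\chi_r)})=0. \]
\end{theorem}

\begin{proof}
Use one slice disk for all $i$ and extend each $\chi_i$ to $\psi_i$ as above,
with a common $\zeta$. Then
$\rho=\rho_{\psi_1}\otimes\dots\otimes\rho_{\psi_r}$ satisfies \eqref{cong}.
Apply theorem \ref{vanishing} with $z=z_1\cdots z_r$.
\end{proof}

\begin{remark}
That $k$ is a prime power was used only to see that the kernel $P_k$ is a
metabolizer. So we also recover \cite[thm.\ 4.4]{F04}: for any $k$, if
$\alpha\in\mathcal P_k(K)$ extends to a metabelian representation $\beta$ of
$\pi_1(N_D)$, then $\eta(M_K,\alpha)=0$. Indeed, $\beta(\mu^k)=z^k$ is a
scalar, so $\beta$ is trivial on $(t^k-1)H_1(N_D,\Lambda)$, and therefore
$\alpha$ is trivial on $0\times P_k$. This is the fact about eta invariants
on which the ribbon and doubly slice obstructions
\cite[thms.\ 8.3, 8.4]{F04} rest.
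\end{remark}

\section{Relation to earlier proofs}\label{secearlier}

The original proof obtains the vanishing of the eta invariant from Letsche's
results on homology bordism
\cite[prop.\ 1.7, cor.\ 3.10, thm.\ 3.11]{Let00}, which build on
\cite{Lev94}. A second route starts from \cite[lemma 4]{CG86}, on the
homology of a $p$--power cover of an infinite cyclic cover, and translates
Casson--Gordon invariants into eta invariants as in \cite[section 5]{F04}.

Friedl and Powell \cite[thm.\ 3.1, prop.\ 4.1]{FP12} prove a more general
acyclicity theorem, which applies to links as well. It is the one quoted in
current work (cf.\ \cite[section 2.2]{B26}). They use Strebel's class
$D(\Z/p)$, pass to a finite index subgroup which is the product of a free
abelian group and a $p$--group, apply Maschke's theorem, and then lift a
chain contraction as in \cite[prop.\ 2.10]{COT03}. For a slice disk, lemmas
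\ref{key} and \ref{duality} replace all four steps.

Reduction modulo $p$ is a known device here. Viro \cite{V09} uses it to bound
twisted Betti numbers for abelian coefficients. Boden and Friedl \cite{BF14}
and Ishikawa, Morifuji and Suzuki \cite{IMS26} use it to compare twisted
Alexander polynomials with the classical one. Closest to our setting,
\cite[section 3.2]{DS26} proves acyclicity of a disk exterior, for characters
of order two on the three--fold cover, by lifting non--zero minors to
characteristic zero. Arguments of this kind compare boundary matrices, or
their determinants, with those of an abelian cover, and then need information
about the homology of that cover. Lemma \ref{key} needs no chain complex,
presentation or covering space, only the fact that $\mu$ generates the
abelianization. The passage to degree two is the duality count which also
yields the metabolizer.

That count is standard. Induction along the powers of $T-1$ is also an old
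idea, familiar from Strebel's work \cite{S74}. Our contribution is to apply
it directly to a rescaled crossed homomorphism, and to observe that the
obstruction theorem needs nothing more.

\section{An example}\label{secexample}

In \cite[thm.\ 4.7]{F04} each $z_i$ is assumed to be transcendental, whereas
the proof there uses that $z_1\cdots z_r$ is. We show that the former
assumption is not sufficient.

We use two classical facts about a knot $J$. First, the homology of its
$k$--fold branched cover has order $\prod_{w^k=1}|\Delta_J(w)|$ in degree
one, if this product is non--zero (cf.\ \cite{G78}). Second, the eta invariant
of $M_J$ for the character $\mu\mapsto w\in S^1$ is the Levine--Tristram
signature $\sigma_w(J)$ (cf.\ \cite{Lit84}).

\begin{proposition}
There is a slice knot $K$ such that for all metabolizers
$P_k\subset H_1(L_k)$, $k=2,3$, there are irreducible
$\alpha_k\in\mathcal P_k(K)$, trivial on $0\times P_k$ and defined by
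characters of order $7$, with $\eta(M_K,\alpha_2\otimes\alpha_3)\neq0$.
\end{proposition}

\begin{proof}
There is a slice knot $J$ with $\Delta_J(t)=(t^2-t+1)^2$ whose signature is
non--zero exactly at the two primitive sixth roots of unity
(cf.\ \cite{CL04}, or the matrix $B_1$ in \cite[section 7.4]{F04}). These two
values agree, so $s:=\sum_{w^6=1}\sigma_w(J)\neq0$. Let $K_0$ be the slice
knot $6_1\#5_2\#{-5_2}$ and put $K=K_0\#nJ$, with $n$ to be chosen. The orders
of $H_1(L_2)$ and $H_1(L_3)$ are $9\cdot49$ and $49\cdot625$ for $K_0$, and
$9^n$ and $16^n$ for $nJ$.

Let $P_2,P_3$ be metabolizers for $K$. Since $|H_1(L_k)/P_k|^2=|H_1(L_k)|$,
there are characters $\chi_k$ of order $7$ which are trivial on $P_k$. They
are necessarily trivial on the summands belonging to $nJ$. Choose a
transcendental $z\in S^1$ and put
\[ \alpha_2=\alpha_{(z,\chi_2)},\qquad \alpha_3=\alpha_{(z^{-1},\chi_3)}. \]
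As $t-1$ is surjective, $\chi_k\circ t\neq\chi_k$. As $k$ is prime, the $k$
diagonal characters of $\alpha_k$ are then distinct. The meridian permutes
them transitively, so $\alpha_k$ is irreducible.

The representation $\alpha_2\otimes\alpha_3=\rho_{\chi_2}\otimes\rho_{\chi_3}$
determines representations $\alpha'$ of $\pi_1(M_{K_0})$ and $\alpha''$ of
$\pi_1(M_{nJ})$. The first belongs to a finite set which does not depend on
$n$. The second is abelian and sends $\mu$ to $C_2\otimes C_3$, whose
eigenvalues are the six sixth roots of unity. Thus $\eta(M_{nJ},\alpha'')=ns$.

Glue $M_{K_0}\times[0,1]$ to $M_{nJ}\times[0,1]$ along the surgery solid tori
in their top faces. This gives the standard cobordism $E$ from
$M_{K_0}\sqcup M_{nJ}$ to $M_K$, and the representations extend over it. The
abelianization $M_{nJ}\to S^1$ restricts to a homotopy equivalence on the
solid torus, and $\alpha''$ is pulled back from $S^1$. So the first homology
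of the solid torus injects into that of $M_{nJ}$, with twisted and with
untwisted coefficients. By the Mayer--Vietoris sequence the second homology
of $E$ comes from the boundary in both cases, and both signatures vanish.
Theorem \ref{aps} gives
\[ \eta(M_K,\alpha_2\otimes\alpha_3)=\eta(M_{K_0},\alpha')+ns. \]
For large $n$ this is non--zero for each of the finitely many $\alpha'$.
\end{proof}

\end{document}
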